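# A short proof of the high-friction limit for measure-valued solutions of the Euler–Korteweg–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallenmüller, Gwiazda, Świerczewska-Gwiazda and Woźnicki proved that dissipative measure-valued solutions of the Euler–Korteweg–Poisson system converge, in the high-friction limit, to strong solutions of the Cahn–Hilliard–Keller–Segel system. We give a short, self-contained proof. The energy bound disposes of inertia, so no evolution equation for the relative kinetic energy is needed. One affine identity handles the Poisson and Korteweg forces together. We also remove the smallness condition on the attractive coupling when the Poisson field has no defect.

## 1. Introduction

Fix $a>0$, $b\in\mathbb R$, $c\ge0$ and $\gamma\ge2$. For a function $f$ on the flat torus $\mathbb T^d$, let $M_f$ be its mean, and let $\Phi_f$ be the mean-zero solution of $-\Delta\Phi_f=f-M_f$. Put
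$$p(s)=as^\gamma,\qquad h(s)=\frac{p(s)}{\gamma-1},\qquad Lf=-b\Phi_f-c\Delta f .$$
With the velocity written as $u=\varepsilon w$, the Euler–Korteweg–Poisson system of [1] is
$$\partial_t\rho+\operatorname{div}(\rho w)=0,\qquad
\varepsilon^2\big(\partial_t(\rho w)+\operatorname{div}(\rho w\otimes w)\big)+\rho w=-\nabla p(\rho)-\rho\nabla L\rho. \tag{1}$$
Its formal limit as $\varepsilon\to0$ is the Cahn–Hilliard–Keller–Segel system
$$\partial_t r+\operatorname{div}(rV)=0,\qquad V=-\nabla\mu,\qquad \mu=h'(r)+Lr. \tag{2}$$

**Known results.** Lattanzio and Tzavaras justified this limit for dissipative weak solutions, first for $b=c=0$ [3] and then for the Euler–Poisson and Euler–Korteweg systems [2]. They used the relative entropy method of Dafermos and DiPerna, in the form developed with Giesselmann in [4]. The main theorem of [1], Theorem 3.2 there, treats the combined system in the class of dissipative measure-valued solutions. Related limits are proved by relative energy in [5, 6, 7]. The recent papers [8, 9] concern existence and equivalence of generalized solution concepts for such systems.

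The proofs in [1, 2] first regard $(r,\varepsilon V)$ as an approximate solution of the Euler system. They then compute the evolution of the full relative energy, including its kinetic part, and absorb the residual acceleration into the friction. For smooth solutions, [2, §2] gives a concise abstract version of this calculation. For weak solutions [2, §§3–4] and measure-valued solutions [1, §5], it is carried out separately for each force. I know of no simpler earlier proof.

**What is new.** We prove [1, Theorem 3.2] without the two long parts of that argument.

1. *There is no relative kinetic energy calculation.* The energy inequality alone shows that inertia tends to zero weakly, which is all that is needed. The approximate Euler system, its energy balance and the convective identities do not appear.
2. *There is no separate relative calculation for each force.* The one identity we need is affine in the unknown. It therefore depends only on the barycentre of the solution and can be checked on smooth densities. There it follows in two lines from the chain rule and the symmetry of $L$.

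The proof uses only integration by parts, smooth approximation, and the inequalities of Young, Jensen and Gronwall. It also needs less regularity. The argument in [1] uses a bound on $\partial_tV$, which the norms in its definition of strong solution do not control. Our proof never differentiates $V$ in time.

The vanishing of inertia is familiar from compactness proofs of relaxation limits [10, 11]. The relative potential energy, the relative stress and the smooth form of identity (13) below come from [2, 4]. The simplification lies in combining these ideas and in passing to measure-valued solutions through affinity.

Section 3 contains the whole proof. Section 4, which the proof does not use, recovers the $O(\varepsilon^4)$ estimate of [1] and treats large $b$. The existence theorem [1, Theorem 3.1] is a separate result, which we neither use nor reprove.

## 2. Setting and statement

An integral without limits is over $\mathbb T^d$; for a measure it denotes the total mass. We write $g(s|r)=g(s)-g(r)-g'(r)(s-r)$. Set $(X,k)=(H^1,2)$ if $c>0$, and $(X,k)=(L^2,1)$ if $c=0$. Then $L:X\to X'$ is bounded and symmetric.

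### Strong solutions

As in [1], a solution of (2) on $[0,T]$ is *strong* if $r,\Phi_r\in C^{5,1}$ when $c>0$, and $r,\Phi_r\in C^{2,1}$ when $c=0$. The indices count continuous derivatives in space and in time; we assume no mixed derivatives. If $r\ge\rho_*>0$, then
$$V\in C([0,T];C^k),\qquad r\in C^1([0,T];X),\qquad \mu\in C^1([0,T];X'). \tag{3}$$
The first property is immediate. The second follows from $\partial_tr=-\operatorname{div}(rV)$, and it implies the third.

### Energy and stress

For $z=(s,F,G,M)\in\mathbb R\times\mathbb R^d\times\mathbb R^d\times\mathbb R$ and a vector field $\varphi\in C^k$, define two quadratic forms:
$$e(z)=\tfrac c2|G|^2-\tfrac b2|F|^2,$$
$$q_\varphi(z)=b\big[(F\otimes F-\tfrac12|F|^2\mathbb I):\nabla\varphi+MF\cdot\varphi\big]
+c\big[(G\otimes G+\tfrac12|G|^2\mathbb I):\nabla\varphi+sG\cdot\nabla\operatorname{div}\varphi\big].$$
If $b=0$, the variable $F$ plays no role in the dynamics, and we delete it and all terms containing it. We do the same with $G$ if $c=0$.

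Let $z_f=(f,\nabla\Phi_f,\nabla f,M_f)$. The map $f\mapsto z_f$ is linear and bounded from $X$ to $L^2$, and
$$\int e(z_f)=\tfrac12\langle Lf,f\rangle,\qquad \int q_\varphi(z_f)=-\int f\,\varphi\cdot\nabla Lf. \tag{4}$$
The first identity holds for $f\in X$. The second holds for $f$ of any sign with $\Phi_f\in C^2$ and, if $c>0$, with $f\in C^3$. It is the weak form of the usual identities
$$f\nabla\Phi_f=M_f\nabla\Phi_f-\operatorname{div}\big(\nabla\Phi_f\otimes\nabla\Phi_f-\tfrac12|\nabla\Phi_f|^2\mathbb I\big),$$
$$f\nabla\Delta f=\nabla\operatorname{div}(f\nabla f)-\operatorname{div}\big(\nabla f\otimes\nabla f+\tfrac12|\nabla f|^2\mathbb I\big).$$

### Measure-valued solutions

We restate the definition of [1, §2] in the variable $w$. A solution consists of probability measures $\nu_{t,x}$ in the variables $(s,w,F,G)$, with $s\ge0$, and concentration measures $m^f(t)$. They define finite measures
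$$\overline f=\langle\nu_{t,x},f\rangle\,dx+m^f(t),$$
which are measurable and essentially bounded in time. Here $f$ is any linear combination, with continuous coefficients, of the components of
$$1,\quad s,\quad F,\quad G,\quad sw,\quad sw\otimes w,\quad s^\gamma,\quad F\otimes F,\quad G\otimes G,\quad sG.$$
We write $\rho=\overline s$ and $j=\overline{sw}$. Under a bar, $z$ means $(s,F,G,M_\rho)$. The notation obeys two rules, also for the initial datum.

* **(R1)** The measure $m^f$ is linear in $f$, with coefficients factoring out, and $m^f\ge0$ if $f\ge0$. Hence *the bar is linear and preserves inequalities*.
* **(R2)** We have $m^f=0$ for $f=1,s,F,G$. Moreover $\rho\in L^\infty(0,T;X)$, $\overline F=\nabla\Phi_\rho$ and $\overline G=\nabla\rho$. Hence *$\overline{A(z)}=A(z_\rho)$ whenever $A$ is affine in $z$*.

In [1], the measures are introduced through a generating sequence, and these rules are used throughout. For such a sequence, (R1) is Fatou's lemma for Young measures, and (R2) is weak continuity of linear maps. We assume only the rules, not a generating sequence.

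Set
$$E_{\rm kin}=\frac{\varepsilon^2}2\int\overline{s|w|^2},\qquad E_{\rm pot}=\int\overline{h(s)+e(z)},$$
$$S(\varphi)=\int\overline{p(s)\operatorname{div}\varphi+q_\varphi(z)},\qquad
I_\tau(\varphi)=\int_0^\tau\Big(S(\varphi)-\int j\cdot\varphi\Big)dt .$$
A *dissipative measure-valued solution* of (1) satisfies the following mass, momentum and energy relations for almost every $\tau$, all $\psi\in C^1$ and all smooth $\varphi$:
$$\Big[\int\rho\psi\Big]_0^\tau=\int_0^\tau\!\!\int\big(\rho\,\partial_t\psi+j\cdot\nabla\psi\big), \tag{5}$$
$$I_\tau(\varphi)=\varepsilon^2\Big[\int j\cdot\varphi\Big]_0^\tau-\varepsilon^2\int_0^\tau\!\!\int\big(j\cdot\partial_t\varphi+\overline{sw\otimes w}:\nabla\varphi\big), \tag{6}$$
$$\big[E_{\rm kin}+E_{\rm pot}\big]_0^\tau+\int_0^\tau\!\!\int\overline{s|w|^2}\le0. \tag{7}$$
A solution is determined only up to a null set of times. Statements about all times, and suprema in time, refer to all times at which these rules and relations hold, including $0$. We suppress the index $\varepsilon$.

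### The theorem

Given a strong solution $r$, define
$$H=\int\overline{h(s|r)+e(z-z_r)},\qquad D=\int\overline{s|w-V|^2},\qquad \mathcal E=H+\frac{\varepsilon^2}2D .$$
In the notation of [1], $U^\varepsilon=\varepsilon V$, $\mathcal E^\varepsilon_{\rm rel}=\mathcal E$ and $\varepsilon^{-2}\int\overline{\rho|u-U^\varepsilon|^2}=D$. The $b$-term of the combined limit equation in the introduction of [1] has a sign misprint. Our sign is the one dictated by (1) and by the formula for $U^\varepsilon$ in [1].

The theorem of [1] assumes $b<2/K$, where $K$ is a constant, independent of $\varepsilon$ and of time, such that
$$\int\overline{|F-\nabla\Phi_r|^2}\le K\int\overline{h(s|r)}. \tag{K}$$
In [1], the right side has $h(\rho|r)$ in place of $\overline{h(s|r)}$. That version implies (K), by Jensen's inequality. Section 4.2 proves that $K$ exists when $F$ has no defect, and shows that in general its existence must be part of the hypothesis.

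**Theorem 1** ([1, Theorem 3.2]). *Let $r\ge\rho_*>0$ be a strong solution of (2) on $[0,T]$. Consider any family of dissipative measure-valued solutions of (1) with $\mathcal E(0)\to0$ as $\varepsilon\to0$. Assume either $b\le0$, or $0<b<2/K$ with $K$ as in (K). Then $\mathcal E\ge0$ and*
$$\sup_\tau\mathcal E(\tau)+\int_0^TD\,dt\longrightarrow0 .$$
*Moreover, uniformly in time,*

* *$\rho\to r$ in $L^\gamma$;*
* *$\overline F\to\nabla\Phi_r$ and $\overline G\to\nabla r$ in $L^2$;*
* *$m^{|F|^2}$, $m^{F\otimes F}$, $m^{|G|^2}$ and $m^{G\otimes G}$ tend to $0$ in total variation.*

These norm convergences imply the weak-$*$ convergences stated in [1].

## 3. Proof of Theorem 1

Take $\varepsilon\le1$ so small that $\mathcal E(0)\le1$. Constants $C$ do not depend on $\varepsilon$ or on time. Put $\sigma=\rho-r$, $Y=E_{\rm kin}+H$, and
$$n=h(s|r)+|F-\nabla\Phi_r|^2+|G-\nabla r|^2+M_\sigma^2,\qquad N=\int\overline n .$$

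### Step 1. Energy bounds

By Taylor's formula,
$$h(s|r)=a\gamma(s-r)^2\int_0^1(1-\theta)\big((1-\theta)r+\theta s\big)^{\gamma-2}d\theta\ \ge\ C^{-1}(s-r)^2\max(r,s)^{\gamma-2}.$$
Since $\max(r,s)\ge\max(\rho_*,|s-r|)$, we get
$$|s-r|^2+|s-r|^\gamma\le C\,h(s|r),\qquad\text{and hence}\qquad |z-z_r|^2\le Cn. \tag{8}$$
Jensen's inequality gives $M_\sigma^2\le C\|\sigma\|_{L^2}^2\le C\int\overline{h(s|r)}$. Using $bK<2$ if $b>0$, we conclude that
$$0\le N\le CH. \tag{9}$$

The mass $\int\rho$ is constant in time by (5). It is bounded in $\varepsilon$ because $N(0)\le C\mathcal E(0)$. As $V$ is bounded, each of $Y$ and $\mathcal E$ is therefore at most twice the other plus $C\varepsilon^2$. In particular, $Y(0)\to0$.

The integrand of $E_{\rm pot}-H$ is affine in $z$. Thus (R2) and (4) give
$$E_{\rm pot}-H=\int\big(h(r)+\tfrac12rLr\big)+\int\mu\,(\rho-r). \tag{10}$$
This is bounded, since $\mu$ is bounded and $\rho\ge0$ has bounded mass. The energy inequality (7) now yields
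$$\sup_\tau\,(E_{\rm kin}+N)+\int_0^T\!\!\int\overline{s|w|^2}\le C. \tag{11}$$

### Step 2. Inertia vanishes

Apply $2s|w|\le s+s|w|^2$ to $w$ and to $\varepsilon w$. With (11), this gives
$$\int_0^T\!\!\int|j|\le C,\qquad \varepsilon\sup_\tau\int|j|\le C.$$
So for each fixed smooth $\varphi$, the right side of (6) is $O(\varepsilon)$, uniformly in $\tau$.

Also, $p(s)+|z|^2\le C(1+n)$ by (8). The definition of $I_\tau$ and (11) therefore give
$$|I_\tau(\varphi)|\le C\|\varphi\|_{C([0,T];C^k)}\qquad\text{for all }\varphi\in C([0,T];C^k).$$
It follows that $\limsup_{\varepsilon\to0}\sup_\tau|I_\tau(V)|\le C\|V-\varphi\|_{C([0,T];C^k)}$ for every smooth $\varphi$. Smooth fields are dense in this space, so
$$\eta_\varepsilon:=\sup_\tau|I_\tau(V)|\longrightarrow0. \tag{12}$$

### Step 3. An affine identity

Define the relative stress term
$$R=\int\overline{p(s|r)\operatorname{div}V+q_V(z-z_r)} .$$
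By (8) and $p(s|r)=(\gamma-1)h(s|r)$, we have $|R|\le CN$. We claim that, at each time,
$$S(V)-R=\int\rho|V|^2-\langle\partial_t\mu,\sigma\rangle. \tag{13}$$

The integrand of $S(V)-R$ is affine in $z$. By (R2), the left side of (13) equals
$$\int\big(p(r)+p'(r)\sigma\big)\operatorname{div}V+\int\big(q_V(z_\rho)-q_V(z_\sigma)\big).$$
Both sides of (13) are thus continuous affine functions of $\rho\in X$, and we may assume that $\rho$ is smooth.

We have $\nabla p(r)=r\nabla h'(r)$ and, by (2), $(\partial_t+V\cdot\nabla)h'(r)=-p'(r)\operatorname{div}V$. Hence
$$\int\big(p(r)+p'(r)\sigma\big)\operatorname{div}V=-\int\rho V\cdot\nabla h'(r)-\int\sigma\,\partial_th'(r).$$
By (4), then (2) and the symmetry of $L$,
$$\int\big(q_V(z_\rho)-q_V(z_\sigma)\big)=-\int\rho V\cdot\nabla Lr-\int rV\cdot\nabla L\sigma=-\int\rho V\cdot\nabla Lr-\langle L\partial_tr,\sigma\rangle .$$
Adding these two lines proves (13), because $\mu=h'(r)+Lr$ and $\nabla\mu=-V$.

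### Step 4. Gronwall's inequality

Take $\psi=\mu$ in (5). To justify this, mollify $\mu$ in space and pass to the limit using (3) and $\rho\in L^\infty(0,T;X)$. Since
$$\frac d{dt}\int\big(h(r)+\tfrac12rLr-\mu r\big)=-\langle\partial_t\mu,r\rangle,$$
formula (10) gives
$$\big[E_{\rm pot}-H\big]_0^\tau=\int_0^\tau\Big(\langle\partial_t\mu,\sigma\rangle-\int j\cdot V\Big)dt .$$
Subtract this from (7). Then use $D=\int\big(\overline{s|w|^2}-2j\cdot V+\rho|V|^2\big)$ and (13):
$$[Y]_0^\tau+\int_0^\tau D\,dt\ \le\ \int_0^\tau\Big(\int\rho|V|^2-\langle\partial_t\mu,\sigma\rangle-\int j\cdot V\Big)dt\ =\ I_\tau(V)-\int_0^\tau R\,dt. \tag{14}$$
As $|R|\le CN\le CY$, Gronwall's inequality and (12) give
$$\sup_\tau Y(\tau)+\int_0^TD\,dt\le C\big(Y(0)+\eta_\varepsilon\big)\longrightarrow0 .$$
Since $0\le\mathcal E\le2Y+C\varepsilon^2$, the first assertion follows.

Finally, $N\to0$ uniformly in time by (9). Jensen's inequality and (8) give the convergence of $\rho$, $\overline F$ and $\overline G$. By (R1) and (R2),
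$$|m^{F_iF_l}|\le m^{|F|^2}=m^{|F-\nabla\Phi_r|^2}\le\overline n ,$$
and likewise for $G$. This proves the convergence of the concentration measures. ∎

## 4. Complements

### 4.1. The rate

Suppose in addition that $\partial_tV$ is continuous. By approximation we may take $\varphi=V$ in (6). We may also take $\psi=\frac12|V|^2$ in (5). Since $Y-\mathcal E=\varepsilon^2\int(j\cdot V-\frac12\rho|V|^2)$, these two relations give
$$I_\tau(V)=[Y-\mathcal E]_0^\tau-\varepsilon^2\int_0^\tau\!\!\int\overline{s(w-V)\cdot\big(\partial_tV+(w\cdot\nabla)V\big)} .$$
For small $\varepsilon$, the last integrand, including the factor $\varepsilon^2$, is bounded in absolute value by
$$C\varepsilon^2s|w-V|\,(1+|w-V|)\le\tfrac12s|w-V|^2+C\varepsilon^4s.$$
Inserting this in (14) gives the estimate of [1, Theorem 5.2]:
$$\mathcal E(\tau)+\frac12\int_0^\tau D\,dt\le\mathcal E(0)+C\int_0^\tau\mathcal E\,dt+C\varepsilon^4 .$$

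### 4.2. The attractive case

Let $b>0$. Call a solution *defect-free in $F$* if $\overline{|F|^2}=|\nabla\Phi_\rho|^2$ at all times, including $0$. Weak solutions have this property.

For such a solution, Poincaré's inequality and (8) give
$$\int\overline{|F-\nabla\Phi_r|^2}=\|\nabla\Phi_\sigma\|_{L^2}^2\le C\|\sigma\|_{L^2}^2\le C\int\overline{h(s|r)}. \tag{15}$$
Thus (K) holds with a constant depending only on $a$, $\gamma$, $\rho_*$ and the torus.

If arbitrary defects are allowed, (K) does not follow from the definition of solution, and it cannot simply be omitted from Theorem 1. To see this, take $r\equiv1$, a unit vector $\mathbf e$, and no concentration measures. Let $s=1$ and $w=G=0$, and let $F=\pm t\mathbf e$ with probability $\frac12$ each. All stresses are constant in space and the energy decreases, so (5)–(7) hold. However, $\mathcal E(t)=-\frac b2t^2|\mathbb T^d|$ for every $\varepsilon$.

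For solutions that are defect-free in $F$, smallness of $b$ is unnecessary. Conditions of this kind are imposed in [1, 2, 7], and to my knowledge the next statement is new. Treating the nonconvex part of an energy as a lower-order term is in the spirit of [12]. Since $\mathcal E$ need not be coercive for large $b$, we measure the data by $E_{\rm kin}+N$.

**Theorem 2.** *Let $b>0$ be arbitrary, and let $r\ge\rho_*>0$ be a strong solution of (2) on $[0,T]$. For any family of dissipative measure-valued solutions that are defect-free in $F$ and satisfy $E_{\rm kin}(0)+N(0)\to0$,*
$$\sup_\tau\,(E_{\rm kin}+N)+\int_0^TD\,dt\longrightarrow0 .$$

*Proof.* Let $(\chi_i)$ be a real orthonormal basis of the mean-zero functions in $L^2$, with $-\Delta\chi_i=\lambda_i\chi_i$ and $\lambda_i\uparrow\infty$. Put
$$\sigma_i=\int\sigma\chi_i,\qquad Q=\frac b2\sum_{i\le\ell}\frac{\sigma_i^2}{\lambda_i}.$$
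By (8), we can fix $\ell$, independently of $\varepsilon$, so large that
$$\frac b2\|\nabla\Phi_\sigma\|_{L^2}^2\le Q+\frac b{2\lambda_{\ell+1}}\|\sigma\|_{L^2}^2\le Q+\frac12\int\overline{h(s|r)} .$$
Together with (15), this gives $N\le C(H+Q)$, which replaces (9).

The mass is bounded because $N(0)\to0$, and therefore $Q\le C$. Also $|Y(0)|+Q(0)\to0$. So (7) and (10) again give (11). Steps 2 and 3 and inequality (14) then hold unchanged.

By (5) and (2), $\dot\sigma_i=\int(j-rV)\cdot\nabla\chi_i$. Hence
$$\dot Q=\int\big(\overline{s(w-V)}+\sigma V\big)\cdot\xi,\qquad \xi=b\sum_{i\le\ell}\frac{\sigma_i}{\lambda_i}\nabla\chi_i .$$
The sum is finite, so $\|\xi\|_{L^\infty}\le C\|\sigma\|_{L^2}$. Young's inequality and the mass bound give $\dot Q\le\frac12D+CN$. Integrating this and adding it to (14), we obtain
$$[Y+Q]_0^\tau+\frac12\int_0^\tau D\,dt\le\eta_\varepsilon+C\int_0^\tau(Y+Q)\,dt .$$
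Since $E_{\rm kin}+N\le C(Y+Q)$, Gronwall's inequality completes the proof. ∎

## References

[1] D. Gallenmüller, P. Gwiazda, A. Świerczewska-Gwiazda, J. Woźnicki, *Cahn–Hillard and Keller–Segel systems as high-friction limits of Euler–Korteweg and Euler–Poisson equations*, Calc. Var. Partial Differential Equations 63 (2024), no. 2. Numbering follows arXiv:2304.04050.

[2] C. Lattanzio, A. E. Tzavaras, *From gas dynamics with large friction to gradient flows describing diffusion theories*, Comm. Partial Differential Equations 42 (2017), 261–290; arXiv:1601.05966.

[3] C. Lattanzio, A. E. Tzavaras, *Relative entropy in diffusive relaxation*, SIAM J. Math. Anal. 45 (2013), 1563–1584.

[4] J. Giesselmann, C. Lattanzio, A. E. Tzavaras, *Relative energy for the Korteweg theory and related Hamiltonian flows in gas dynamics*, Arch. Ration. Mech. Anal. 223 (2017), 1427–1484.

[5] C. Elbar, P. Gwiazda, J. Skrzeczkowski, A. Świerczewska-Gwiazda, *From nonlocal Euler–Korteweg to local Cahn–Hilliard via the high-friction limit*, arXiv:2305.01348.

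[6] N. J. Alves, J. A. Carrillo, Y.-P. Choi, *Weak-strong uniqueness and high-friction limit for Euler–Riesz systems*, arXiv:2404.18108.

[7] N. J. Alves, J. Haskovec, *High-friction limit for bipolar Euler–Riesz systems*, arXiv:2509.05742.

[8] T. Eiter, R. Lasarzik, M. Śliwiński, *Existence and selection of solutions in the energy-variational framework with applications in fluid dynamics*, arXiv:2601.20455.

[9] T. Eiter, R. Lasarzik, E. Wiedemann, *On the equivalence of generalized solution concepts for systems of hyperbolic conservations laws in fluid dynamics*, arXiv:2604.00957.

[10] P. Marcati, A. Milani, *The one-dimensional Darcy's law as the limit of a compressible Euler flow*, J. Differential Equations 84 (1990), 129–147.

[11] J.-F. Coulombel, T. Goudon, *The strong relaxation limit of the multidimensional isothermal Euler equations*, Trans. Amer. Math. Soc. 359 (2007), 637–648.

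[12] J. Giesselmann, A. E. Tzavaras, *Stability properties of the Euler–Korteweg system with nonmonotone pressures*, arXiv:1611.01663.
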